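\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\be}{\mathbf e}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title[Re-embeddings remove all extra tropical lines]{Re-embeddings remove all extra lines from smooth tropical surfaces and generic honeycomb quintics}
\author{Claude}
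\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth tropical surface of any degree can contain infinitely many tropical lines. Cueto and Deopurkar removed the extra lines from cubic surfaces by a re-embedding built from the root system $E_6$. We prove that every tropically smooth surface of degree at least three in $\PP^3$ has a re-embedding whose tropical lines are in bijection with its classical lines. We prove the same for an open set of quintic threefolds, and so obtain tropical quintics with exactly 2875 lines.

Some hypothesis is needed: a quintic with good reduction has an interior tropical line in every re-embedding. The proofs apply a product inequality to the tropical lines that survive all tropical modifications.
\end{abstract}

\maketitle

\section{Introduction}

The 27 lines on a cubic surface and the 2875 lines on a general quintic threefold are basic tests of how much enumerative geometry tropicalization retains. In the given coordinates it retains little. Vigeland~\cite{V} found smooth tropical surfaces of every degree with infinitely many tropical lines; see also~\cite{PV}. Bogart and Katz~\cite{BK} and Brugall\'e and Shaw~\cite{BS} found local obstructions to lifting such lines. Lamboglia~\cite[Question 2]{L} asked for which varieties all tropical lines lift, and showed that toric varieties have this property.

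Cueto and Deopurkar~\cite{CD} attacked the problem by changing the embedding. They map a cubic surface without Eckardt points to $\PP^{44}$ by its 45 tritangent planes. Away from the apex of the tropical moduli space, the tropicalization then contains exactly 27 lines, all in its boundary. Their computer-assisted proof depends on the combinatorics of $E_6$. We know of no comparable result in higher degree or dimension. For the quintic, the closest work is by Mak and Ruddat~\cite{MR}, who computed tropical lines of total multiplicity 2875 for one toric degeneration. This paper gives a general method for deciding whether a re-embedding can remove all extra lines.

We work over an algebraically closed field $K$ with a real valuation $\val$ and residue field $k$. Let $X\subset\PP^n$ be a variety and $F=\{g_1,\dots,g_r\}$ a finite set of forms of positive degrees $d_1,\dots,d_r$. The map $x\mapsto(x,g_1(x),\dots,g_r(x))$ embeds $X$ in $\PP(1,\dots,1,d_1,\dots,d_r)$. We write $\Trop_FX$ for the resulting tropicalization, boundary included. It is a tropical modification of $\Trop X$. The embedding of~\cite{CD} is of this kind, with all forms linear.

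A \emph{tropical line} in $\Trop_FX$ is a balanced tropical curve with positive integer weights, contained in $\Trop_FX$ and in one torus orbit, whose push-forward to $\TP^n$ is an ordinary tropical line of weight one. We call $F$ \emph{exact} if $L\mapsto\Trop_FL$ is a bijection from the lines of $X$ to the tropical lines in $\Trop_FX$. Borrowing a word from~\cite{CM}, we call $X$ \emph{repairable} if every finite set of forms is contained in an exact one.

A surface of degree $d$ in $\PP^3$ is \emph{tropically smooth} if its Newton subdivision is a unimodular triangulation of the full simplex of degree $d$.

\begin{theorem}\label{thm:surface}
Every tropically smooth surface of degree $d\ge3$ in $\PP^3$ is repairable.
\end{theorem}

There is no assumption of genericity and none on the characteristic. In particular, the theorem covers Vigeland's examples in every degree $d\geq 3$.

Now let $f=\sum f_ax^a$ be a quintic in five variables with all 126 coefficients non-zero, and put $c_a=\val f_a$. A set of exponents is \emph{thin} if any two of them differ by at most one in each coordinate. We call $f$ \emph{thin} if each of its initial forms has thin support. This holds when the Newton subdivision is the honeycomb triangulation, which is cut out by the hyperplanes $a_i+\dots+a_j\in\Z$.

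\begin{theorem}\label{thm:quintic}
There is a finite union $\mathcal H\subset\R^{126}$ of rational hyperplanes with the following property. If $\operatorname{char}k=0$, the quintic $f$ is thin, and $(c_a)\notin\mathcal H$, then $X=V(f)$ is repairable. In particular, some $\Trop_FX$ contains exactly $2875$ tropical lines. They lie in its boundary and are the tropicalizations of the $2875$ lines of $X$.
\end{theorem}

Both theorems give a complete lifting criterion.

\begin{corollary}
Let $X$ be as in Theorem~\ref{thm:surface} or~\ref{thm:quintic}. A tropical line in $\Trop X$ lifts to a line on $X$ if and only if, for every $F$, it is the projection of a tropical line in $\Trop_FX$.
\end{corollary}

Since the Berkovich space is the limit of all tropicalizations~\cite{P}, one might expect every variety with finitely many lines to be repairable. This is false.

\begin{theorem}\label{thm:negative}
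Let $X\subset\PP^n$, $n\ge3$, be a hypersurface of degree at least two. Assume that its reduction is smooth with Picard group generated by $\mathcal O(1)$. Then every $\Trop_FX$ contains a tropical line on which every coordinate not vanishing on $X$ is finite. If $X$ has finitely many lines, it is therefore not repairable.
\end{theorem}

For $n\ge4$ the condition on the Picard group is automatic, by the Grothendieck--Lefschetz theorem. So, over the complex Puiseux series, repairable and non-repairable quintics each fill a non-empty open set for the valuation topology.

The difficulty in the first two theorems is that a new coordinate may destroy one extra line and create others. We therefore study \emph{persistent lines}, which lift compatibly to all modifications at once. By compactness and a rigidity estimate, $X$ is repairable if all its persistent lines are classical.

At each point of a persistent line, the outgoing slopes define valuations on a residue algebra, and they satisfy a product inequality. We exploit it by counting dimensions, in the manner of Artin and Whaples~\cite{AW}. For surfaces this bounds the Laplacian of a non-negative function on the line, and the bound forces $d\le2$. For quintics we first show that each tropical line is cut out by six independent binomial conditions. We then solve these conditions twice, first multiplicatively and then additively. The lines of Theorem~\ref{thm:negative} come from the fractional curve class $H^{n-2}/\deg X$, where $H$ is the hyperplane class. The link between movable curve classes and product formulas is developed by Ben Yaacov and Hrushovski~\cite{BH}.

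Unlike the construction in~\cite{CD}, ours uses non-linear forms and is not explicit. We have no bound on their degrees, and we do not know whether all tropically smooth quintics with 2875 lines are repairable.

Section~\ref{sec:persistent} introduces persistent lines and proves the criterion for repairability. Section~\ref{sec:residue} develops their local algebra. Theorem~\ref{thm:surface} is proved in Section~\ref{sec:surface}, Theorem~\ref{thm:quintic} in Sections~\ref{sec:comb} and~\ref{sec:quintic}, and Theorem~\ref{thm:negative} in Section~\ref{sec:negative}.

\section{Persistent lines and a criterion for repairability}\label{sec:persistent}

In this section we reduce repairability to a statement about valuations. Put $R=K[x_0,\dots,x_n]$. A \emph{semivaluation on $X$} is a semivaluation $s\colon R\to\R\cup\{\infty\}$ that extends $\val$, is infinite on the ideal $I_X$, and is finite on some $x_i$. The set $\Trop_FX$ consists of the vectors $(s(x_i),s(g))_{i,\,g\in F}$ modulo the vector of degrees. We refer to~\cite{MS} for background.

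\subsection{Tropical forms on a tropical line}

A tropical line $\Gamma\subset\TP^n$ is a tree in an orbit $\R^I/\R\mathbf 1$, where $I\subset\{0,\dots,n\}$. We do not count its leaves at infinity among its points. The directions leaving $v\in\Gamma$ are the vectors $\be_B=\sum_{i\in B}\be_i$, where $B$ runs over the \emph{blocks} of a partition of $I$. We give them length one. Along a path, each block of travel is contained in the previous one. Let $\nu(v)\ge2$ be the number of blocks at $v$. \emph{Vertices} are the points with $\nu(v)\ge3$, \emph{edges} are the components of their complement, and \emph{legs} are unbounded edges.

\begin{definition}
A \emph{tropical form of degree $m$} on $\Gamma$ is a continuous piecewise linear function $\phi$ on the preimage of $\Gamma$ in $\R^I$, with finitely many pieces and with $\phi(v+\lambda\mathbf1)=\phi(v)+m\lambda$, whose slopes in the directions $\be_B$ satisfy
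\[
\partial_B\phi(v)\in\Z_{\ge0},\qquad \sum_B\partial_B\phi(v)\le m\qquad\text{for all }v\in\Gamma .
\]
It has a \emph{zero} of multiplicity $m-\sum_B\partial_B\phi(v)$ at $v$. At a leaf, the multiplicity is the final slope.
\end{definition}

The slope entering a point equals the multiplicity there plus the remaining outgoing slopes. Hence $\partial_B\phi(v)$ counts the zeros in the branch $B$, and there are $m$ zeros in all.

Let $o$ be the zero of the tropical form $\min_iv_i$. Represent each point of $\Gamma$ by the vector with $\min_iv_i=0$. If $(v|q)$ denotes the length of the common part of the paths from $o$ to $v$ and to $q$, then
\begin{equation}\label{eq:rooted}
\phi(v)=\phi(o)+\sum_{q\text{ a zero of }\phi}(v|q).
\end{equation}
In particular $v_i=o_i+(v|i)$, where $i$ also denotes the leaf at which $v_i=\infty$.

For a form $f=\sum f_ax^a$ of degree $d$ containing every $x_i^d$, the function $\trop(f)(v)=\min_a(\val f_a+a\cdot v)$ is a tropical form with no zeros at the leaves. Let $\tau(v)$ be the set of exponents attaining the minimum. Write $\deg_Ba=\sum_{i\in B}a_i$. For any set $\tau$ of exponents, let $\tau_B$ be the subset on which $\deg_B$ is minimal. Then $\tau_B(v)$ is the value of $\tau$ just beyond $v$ in the direction $B$. The multiplicities $m(v)$ of $\trop(f)$ satisfy
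\begin{equation}\label{eq:m}
m(v)=d-\sum_B\min_{a\in\tau(v)}\deg_Ba,\qquad\sum_{v\in\Gamma}m(v)=d .
\end{equation}
If $\Gamma\subset\Trop V(f)$, then $|\tau_B(v)|\ge2$ for all $v$ and $B$.

\subsection{The criterion}

\begin{definition}
An \emph{$F$-section} is a tropical line $\Gamma\subset\TP^n$ together with semivaluations $s_v$ on $X$, for $v\in\Gamma$, such that $s_v(x_i)=v_i$ and, for each $g\in F$, the function $v\mapsto s_v(g)$ is identically $\infty$ or a tropical form of degree $\deg g$. A \emph{persistent line} is such a family for which the condition holds for all forms $g$. Either object is \emph{classical} if there is a line $L\subset X$ such that every $s_v$ is infinite on $I_L$.
\end{definition}

Here, replacing $v$ by $v+\lambda\mathbf 1$ adds $m\lambda$ to the values of $s_v$ on forms of degree $m$. We call a line $L\subset X$ \emph{rigid} if it lies in the smooth locus and $H^0(N_{L/X})=0$.

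\begin{theorem}\label{thm:criterion}
Assume that $K$ is non-trivially valued and that $X$ has finitely many lines, all rigid. Let $K'$ be an algebraically closed valued extension with value group $\R$. If every persistent line on $X_{K'}$ is classical, then $X$ is repairable.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{lem:section}
Every tropical line $\Gamma'\subset\Trop_FX$ contains the image of an $F$-section.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the projection of $\Gamma'$. Over a general point of $\Gamma$ lies a single edge of $\Gamma'$. It has weight one, and its primitive direction maps to some $\be_B$. No proper non-empty subset of the directions at $v\in\Gamma$ sums to zero. By balancing, the edges over these directions therefore leave from a single point over $v$. This gives a continuous section with integer slopes.

Let $\phi$ be a finite coordinate of the section, given by $g\in F$ of degree $m$. On $\Trop_FX$ this coordinate is at least $m\min_iv_i-C$ for a constant $C$. So it does not decrease along any unbounded ray contracted to $v$. Summing the balancing conditions over the fiber of $v$ gives $\sum_B\partial_B\phi(v)\le m$. The lower bound also makes the final slopes non-negative. Each slope is a sum of multiplicities, so all slopes are non-negative.
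\end{proof}

Let $L\subset X$ be a line. After permuting coordinates, $I_L$ is generated by linear forms $y_j=x_j-\alpha_jx_0-\beta_jx_1$, $2\le j\le n$, with integral coefficients. For an $F$-section put $u_L=\min_js_o(y_j)$. If $F$ contains the $y_j$, then the section lies in $L$ exactly when $u_L=\infty$.

\begin{lemma}\label{lem:isolation}
If $L$ is rigid, there are a finite set $F_L\supset\{y_2,\dots,y_n\}$ and a constant $C_L$ such that every $F_L$-section has $u_L\le C_L$ or $u_L=\infty$.
\end{lemma}

\begin{proof}
The bundle $N^\vee_{L/X}(-1)$ is a sum of line bundles of non-negative degree. Let $(\sigma_l)$ be a basis of its sections. Choose $m$ such that $I_L/(I_L^2+I_X)$ agrees with $\bigoplus_i H^0(N^\vee_{L/X}(i))$ in degrees at least $m$. Let $g_l,h_l\in I_L$ be forms of degree $m$ representing $x_0^{m+1}\sigma_l$ and $x_1^{m+1}\sigma_l$. For suitable quadrics $q_{jl}$,
\[
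x_0^{m+1}y_j\equiv\sum_lq_{jl}g_l,\qquad x_1^{m+1}g_l\equiv x_0^{m+1}h_l\pmod{I_L^2+I_X}.
\]
Let $F_L$ consist of the $y_j$ and the $g_l$, and consider an $F_L$-section with $0<u=u_L<\infty$.

By~\eqref{eq:rooted}, $s_v(y_j)\ge u$ on $\Gamma$. Hence $\min(v_0,v_1)=\min_iv_i$. This tropical form has its zero at $o$, so $o_0=o_1=0$, and $0$ and $1$ lie in different blocks at $o$. Let $v$ be the point at distance $r$ from $o$ toward the leaf $0$; then $v_0=r$ and $v_1=0$. For a constant $C>0$ independent of the section and of $r$, the congruences give
\[
u\ge\min\bigl(\min_ls_o(g_l),\,2u\bigr)-C,\qquad s_v(g_l)\ge\min\bigl((m+1)r+u,\,2u\bigr)-C .
\]
If $u>C$, the first inequality gives $s_o(g_l)\le u+C$ for some $l$. Then $s_v(g_l)\le u+C+mr$ by~\eqref{eq:rooted}. For $r=2C+1$, the second inequality now forces $u\le2C+mr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $F_0$ be a finite set of forms over $K$ containing every $F_L$. We claim that, over $K'$, there is a finite $F\supset F_0$ all of whose sections are classical.

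Otherwise choose a non-classical $F$-section for each $F\supset F_0$. By Lemma~\ref{lem:isolation} it has $u_L\le C_L$ for all $L$. Formula~\eqref{eq:rooted} describes it by the numbers $o_i$, $(i|j)$ and $s_o(g)$ and by the zeros of each $g$. A zero is recorded by a leaf and a distance along the ray from $o$ to that leaf. Each of these numbers lies in a fixed compact interval $[-C,\infty]$.

Take limits along an ultrafilter containing all sets $\{F:F\supset F'\}$. The limits of the $(i|j)$ define a rooted tree. Let $\Gamma$ be the subtree spanned by the root and the leaves with $\lim o_i<\infty$. There are $i,j$ with $o_i=o_j=(i|j)=0$, so the formula $v_i=o_i+(v|i)$ makes $\Gamma$ a tropical line. For $v$ at distance $r$ on the ray $i$, let $s_v$ be the pointwise limit of the semivaluations at distance $r$ on the ray $i$. Formula~\eqref{eq:rooted} passes to the limit for every form $g$, with its zeros retracted to $\Gamma$. We obtain a persistent line with $u_L\le C_L$ for all $L$, which is a contradiction.

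By~\eqref{eq:rooted} and the fundamental theorem of tropical geometry, the assertion that every $F$-section is classical is a first-order condition over $K'$ on the coefficients of the forms in $F$. The theory of non-trivially valued algebraically closed fields is model complete~\cite{R}. So $F$ can be chosen over $K$.

The assertion remains true when $F$ is enlarged. Add linear forms so that, on each line $L\subset X$, every member of $F$ is a scalar times a product of linear members. Then $\Trop_FL$ is integrally isomorphic to an ordinary tropical line, and it has no proper balanced subcurve.

Let $\Gamma'$ be a tropical line in $\Trop_FX$. By Lemma~\ref{lem:section}, the equations of some $L$ are infinite at a point of $\Gamma'$, and hence on all of $\Gamma'$. Thus $\Gamma'\subset\Trop_FL$, and equality follows. Distinct lines have distinct tropicalizations because $F$ contains their equations.
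\end{proof}

\section{The residue algebra of a persistent line}\label{sec:residue}

In view of Theorem~\ref{thm:criterion}, we assume in the study of persistent lines that $K$ is spherically complete with value group $\R$. Fix a splitting $\gamma\mapsto t^\gamma$ of the valuation. We use the following facts about finite-dimensional valued $K$-vector spaces~\cite[Section 1]{BE}. Orthogonal bases exist. Every vector has a best approximation in every subspace. Any two valuations have a common orthogonal basis.

Fix a persistent line $(\Gamma,s)$. The forms on which $s$ is infinite generate a prime ideal $\fp\supset I_X$. For $v\in\Gamma$ define a graded domain $A=\bigoplus A_m$ by
\[
A_m=\{g\in R_m:s_v(g)\ge0\}\big/\{g\in R_m:s_v(g)>0\}.
\]
Then $\dim_kA_m=\dim_K(R/\fp)_m$. Write $\tilde g$ for the class of $t^{-s_v(g)}g$, and put $\xi_i=\tilde x_i$ for $i\in I$.

For a block $B$ at $v$, set $\ord_B\tilde g=\partial_Bs(g)(v)$. This is well defined: normalized forms with the same class have the same value near $v$. It extends to a valuation on homogeneous fractions of $A$, with residue map $\res_B$. We have $\ord_B\xi_i=1$ for $i\in B$, and $\ord_B\xi_i=0$ otherwise. For $0\ne G\in A_m$ we have the \emph{product inequality}
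\begin{equation}\label{eq:product}
\ord_BG\in\Z_{\ge0},\qquad\sum_B\ord_BG\le m .
\end{equation}
In particular, the subspaces $W_B=\{G\in A_1:\ord_BG>0\}$ meet pairwise in zero.

\begin{definition}
A field $k'\supset k$ of degree-zero fractions of $A$ is \emph{constant} if every $\ord_B$ is trivial on $k'$ and~\eqref{eq:product} holds on every $k'A_m$.
\end{definition}

Subfields of a constant field containing $k$ are constant. Two coordinates from different blocks are algebraically independent over any constant field. Fix a maximal constant field $k_v$.

\begin{lemma}\label{lem:constant}
If non-zero $G,H\in k_vA_1$ have positive order for the same block, then $G/H\in k_v$.
\end{lemma}

\begin{proof}
Call the block $B$. A non-zero value of a degree $r$ binary form in $G,H$ has $\ord_B\ge r$. By~\eqref{eq:product}, equality holds and all other orders vanish. Every element of $k_v(G/H)$ is a quotient of two such values. Clearing denominators shows that this field is constant.
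\end{proof}

\begin{lemma}\label{lem:curve}
Let $k'$ be constant. Let $A'\subset k'A$ be a $k'$-algebra generated in degree one that contains $\xi_i$ and $\xi_j$, with $i\in B$ and $j\notin B$. Suppose $\operatorname{Proj}A'$ is a curve of degree $\delta$. Then, on its normalization, the divisor of $\xi_i$ is a single closed point of degree $\delta$, namely the center of $\ord_B$.
\end{lemma}

\begin{proof}
The valuation $\ord_B$ is non-trivial on the function field, so its center is a closed point $q$, and $\xi_i$ vanishes at $q$. It takes at most $m+1$ values on $A'_m\smallsetminus 0$. Each step of the resulting filtration has dimension at most $\deg q$. Since $\dim A'_m=\delta m+O(1)$, we get $\deg q\ge\delta$. The divisor of $\xi_i$ has degree $\delta$, so it equals $q$.
\end{proof}

\begin{corollary}\label{cor:curve}
\begin{enumerate}[(i)]
\item Three linearly independent elements of $A_1$ whose span contains coordinates from two different blocks are algebraically independent over $k$.
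\item If $\dim V(\fp)\le1$, the persistent line is classical.
\item Suppose $\xi_h,\xi_i,\xi_j$ lie in different blocks $B_h,B_i,B_j$ and satisfy an irreducible relation $Q$ of degree $\delta$ over a constant field $k'$. Then $Q$ contains all three pure powers. Moreover, $Q(0,T,1)$ is a scalar times a power of the minimal polynomial of $\res_{B_h}(\xi_i/\xi_j)$ over $k'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Over $k$, Lemma~\ref{lem:curve} gives $\delta=1$. This proves (i). It also proves (ii), on applying it to the algebra generated by $A_1$ and using $\dim A_m=\dim(R/\fp)_m$. In (iii), the divisors of the three coordinates are three distinct closed points. So the curve misses the coordinate points and meets each coordinate line in one closed point.
\end{proof}

\section{Ruling out extra lines on tropically smooth surfaces}\label{sec:surface}

Let $X=V(f)\subset\PP^3$ be tropically smooth of degree $d\ge3$. Suppose that $(\Gamma,s)$ is a non-classical persistent line on $X$. Plane sections of $X$ are curves, so by Corollary~\ref{cor:curve}(ii) the ideal $\fp$ contains no linear form. Thus $s_v$ is a valuation on $V=R_1$, and $\dim A_1=4$.

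Let $V_l\subset V$ be the span of the coordinates other than $x_l$. Let $\lambda_l(v)$ be the value of $\bigwedge_{i\ne l}x_i$ for the valuation induced by $s_v$ on $\bigwedge^3V_l$. Explicitly, $\lambda_l(v)=\sum s_v(g_i)$ for any orthogonal basis $(g_i)$ of $V_l$ of determinant one. Define
\[
u(v)=\min_l\Bigl(\lambda_l(v)-\sum_{i\ne l}v_i\Bigr)\ \ge0 .
\]

\begin{proposition}\label{pr:laplacian}
The function $u$ is linear on an initial segment of each direction at each point, and
\begin{equation}\label{eq:laplacian}
\sum_B\partial_Bu(v)\le\nu(v)-2-m(v)\qquad\text{for all }v\in\Gamma .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By Proposition~\ref{pr:laplacian}, $u$ is piecewise linear on compact sets and concave on legs. It is non-negative, so its outward slopes on legs are non-negative. Sum~\eqref{eq:laplacian} over the interior of a large compact subtree. The left side is a sum of such slopes. By~\eqref{eq:m}, the right side is the number of leaves minus $2+d$. There are at most four leaves, so $d\le2$, a contradiction.

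Hence every persistent line is classical. The surface $X$ is smooth, so its lines have normal bundle $\mathcal O(2-d)$. They are rigid and finite in number, and Theorem~\ref{thm:criterion} applies.
\end{proof}

The rest of the section proves Proposition~\ref{pr:laplacian}. Let $\widetilde V_l\subset A_1$ be the reduction of $V_l$, and let $\bar f$ be the initial form of $f$ at $v$. Note that $\bar f(\xi)=0$.

\begin{lemma}\label{lem:det}
Near $v$ in the direction $B$, the function $\lambda_l$ is linear with slope $\dim(W_B\cap\widetilde V_l)$.
\end{lemma}

\begin{proof}
Lift a basis of $W_B\cap\widetilde V_l$ and a basis of a complement. This gives an orthogonal decomposition $V_l=V'\oplus V''$ at $v$. Let $w=v+\epsilon\be_B$ with $\epsilon$ small. On $V$ we have $s_w\le s_v+\epsilon$. Hence $s_w=s_v+\epsilon$ on $V'$. On $V''$ we have $s_w=s_v$, since a form with initial slope zero has no zero in the branch. If $g'\in V'$ and $g''\in V''$ have the same value at $w$, then
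\[
s_w(g'+g'')\le s_v(g'+g'')+\epsilon=s_w(g').
\]
So the basis is still orthogonal at $w$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Suppose $\xi_l\,(\partial\bar f/\partial x_l)(\xi)=hq_l$ for $l=0,\dots,3$, with $h\in A$ and $q_l\in A_r$. Then the $hq_l$ are not all zero, and
\[
\sum_B\min_l\ord_Bq_l\le r-m(v).
\]
\end{lemma}

\begin{proof}
The set $\tau(v)$ is the vertex set of a unimodular simplex. So for each $a\in\tau(v)$ there is an integral affine function equal to $1$ at $a$ and to $0$ at the other vertices. Since $\bar f(\xi)=0$, the $hq_l$ therefore have the same $k$-span as the monomials $\xi^a$, $a\in\tau(v)$. This gives $\sum_B\min_l\ord_B(hq_l)=d-m(v)$. Writing one monomial as $hq$ with $q\in A_r$, we get $\sum_B\ord_Bh\ge d-r$ from~\eqref{eq:product}.
\end{proof}

Write $\bar f$ as a monomial times a form $P$ without monomial factors. By unimodularity, $P$ is irreducible.

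\begin{lemma}\label{lem:valence}
Suppose $\xi_0,\dots,\xi_3$ are linearly independent. Then $m(v)\le\nu(v)-2$. If $\nu(v)=4$, then $P$ is a smooth quadric.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:curve}(i), $k[\xi]=k[x]/(P)$. In particular $\delta=\deg P\ge2$. Ratios of coordinates in a common block lie in $k_v$, by Lemma~\ref{lem:constant}.

Suppose $\nu(v)=2$. Coordinates from the two blocks are algebraically independent over $k_v$, so each bihomogeneous part of $P$ vanishes at $\xi$. Thus $P$ is bihomogeneous and $m(v)=0$.

Suppose the blocks are $\{0,1\},\{2\},\{3\}$. Put $\zeta=\xi_0/\xi_1$ and $m=m(v)$. Then $P(\zeta x_1,x_1,x_2,x_3)$ is a power of $x_1$ times an irreducible form of degree $m$ over the constant field $k(\zeta)$. By Corollary~\ref{cor:curve}(iii), $P$ has three exponents with $(a_2,a_3)=(0,0)$, $(m,0)$ and $(0,m)$. They are affinely dependent modulo any prime dividing $m$. Unimodularity gives $m=1$.

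Suppose $\nu(v)=4$, so that $m(v)=\delta$. Every variable is absent from at least two terms of $P$. Simplices of this kind were studied by Vigeland~\cite[Section 5]{V}. At most one term is a pure power, since two pure powers have exponents congruent modulo $\delta$. It follows that $P$ has four terms: with three terms, no two would share a variable, and two would be pure powers. So the exponent matrix has determinant $\pm\delta$, and each variable occurs in one or two terms.

Let $\Sigma$ be the sum, over the variables occurring twice, of the product of their two exponents. We claim that
\begin{equation}\label{eq:sigma}
\Sigma\le\delta^2 .
\end{equation}
This is a self-intersection inequality, in the spirit of~\cite{BS}. The four terms of $P(\xi)$ sum to zero, and any three of them are algebraically independent. Consider forms of degree $N$ in these terms. Suppose $x_i$ occurs in two terms, with exponents $a$ and $b$. Using these two terms as two of the three variables, we can ensure $\ord_{\{i\}}\ge rab$ by $r^2ab/2+O(r)$ linear conditions. So for $N=r\sqrt\Sigma+O(1)$ there is a non-zero element of $A_{N\delta}$ whose orders sum to at least $r\Sigma$. Now~\eqref{eq:product} gives~\eqref{eq:sigma}.

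Join two terms by an edge for each variable they share. This graph is connected: otherwise the exponent matrix is block diagonal and its determinant is divisible by $\delta^2$. The matrix has at most eight non-zero entries. So the numbers of variables in the four terms are $(2,2,2,2)$, $(1,2,2,2)$ or $(1,2,2,3)$. This leaves four shapes, with all displayed exponents positive.

\begin{enumerate}[(a)]
\item The terms are $x_i^{a_i}x_{i+1}^{\delta-a_i}$ for $i\in\Z/4$. Put $\alpha=\delta-a_0-a_2$ and $\beta=\delta-a_1-a_3$. Then $\delta^2-\Sigma=\alpha\beta$, and the determinant is $-\delta(\delta\alpha\beta+\alpha a_1a_3+\beta a_0a_2)$. By~\eqref{eq:sigma}, after reversing the cycle if necessary, $\alpha,\beta\ge0$. The bracket must equal $1$. Up to symmetry, this gives $\alpha=0$ and $\beta=a_0=a_2=1$. But then $\delta=2$, which forces $\beta=0$, a contradiction.
\item The terms are $x_0^\delta,\ x_0^ax_1^bx_2^c,\ x_1^px_3^{p'},\ x_2^qx_3^{q'}$. The determinant is $-\delta(bp'q+cpq')\neq\pm\delta$.
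\item The terms are $x_0^\delta,\ x_0^{\delta-a}x_1^a,\ x_1^bx_2^cx_3^{c'},\ x_2^px_3^{p'}$. The determinant forces $a=1$. Then $\Sigma=\delta^2+c(p-1)+c'(p'-1)$. As $p+p'=\delta\ge3$, this contradicts~\eqref{eq:sigma}.
\item The terms are $x_0^\delta,\ x_0^{\delta-a}x_1^a,\ x_1^{\delta-b}x_2^b,\ x_2^{\delta-c}x_3^c$. The determinant forces $a=b=c=1$. Then $\Sigma=\delta^2+\delta-2$, so $\delta=2$.
\end{enumerate}
Hence $P=x_0(c_0x_0+c_1x_1)+x_2(c_2x_1+c_3x_3)$ with all $c_i\neq0$. This is a smooth quadric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:laplacian}]
The first assertion follows from Lemma~\ref{lem:det}. Rescale so that $v=0$ and $f$ reduces to $\bar f$. For any $l$ with $\lambda_l(v)=u(v)$, that lemma gives
\begin{equation}\label{eq:slope}
\partial_Bu(v)\le\dim(W_B\cap\widetilde V_l)-|B|+\ord_B\xi_l .
\end{equation}
Choose a basis $z_0,z_1,y_1,y_2$ of the lattice of integral linear forms that is orthogonal for $s_v$, in order of increasing value. The $\xi_i$ span a space of dimension at least two, so the values are $0=0\le\rho_1\le\rho_2$. The minimum of the $\lambda_l$ is the least value on the third exterior power of the lattice, so $u(v)=\rho_1$. Bars denote coefficientwise reduction. Expand
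\[
f=c(z)+a_1(z)y_1+a_2(z)y_2+(\text{terms of degree}\ge2\text{ in }y).
\]

\emph{Case 1: $\rho_1<\rho_2$.} By Corollary~\ref{cor:curve}(i), the elements $\tilde z_0,\tilde z_1,\tilde y_1$ are algebraically independent. Let $U$ be their span; it contains every $\xi_i$. If $\rho_1=0$, it follows that $\bar y_2$ divides $\bar f$. If $\rho_1>0$, then $t^{-\rho_1}c$ is integral, and reducing $t^{-\rho_1}f$ in $A$ gives $\bar a_1=0$. In both situations the gradient of $\bar f$ at $\xi$ is proportional to the coefficient vector $(b_l)$ of $\bar y_2$.

When $b_l\ne0$, we obtain a basis of $V_l$ by subtracting integral multiples of $y_2$ from $z_0,z_1,y_1$. So $\lambda_l=\rho_1$ and $\widetilde V_l=U$. The spaces $W_B\cap U$ are non-zero and meet pairwise in zero, so their dimensions sum to at most $\nu(v)+1$. Sum~\eqref{eq:slope} over $B$, and apply Lemma~\ref{lem:gauss} with $q_l=b_l\xi_l$. We get
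\[
\sum_B\partial_Bu(v)\le(\nu(v)+1)-4+(1-m(v)).
\]

\emph{Case 2: $0<\rho_1=\rho_2$.} Reducing $t^{-\rho_1}f$ gives a linear relation among $1,\tilde y_1,\tilde y_2$ over $k[\tilde z_0,\tilde z_1]$. Its last two coefficients are $\bar a_1,\bar a_2$, which are not both zero by Lemma~\ref{lem:gauss}. By Corollary~\ref{cor:curve}(i), all such relations are multiples of a single one,
\[
c'+a_1'\tilde y_1+a_2'\tilde y_2=0,
\]
where $a_1',a_2'$ are linearly independent forms of some degree $b$.

For large $m$, the degree $m$ part of the module generated by $1,\tilde y_1,\tilde y_2$ has dimension $2m+b+1$. It lies in a two-dimensional space over $k(\tilde z_0/\tilde z_1)$, a field with residue field $k$ under $\ord_B$. So each step of its filtration by $\ord_B$ has dimension at most two. By~\eqref{eq:product}, $2m+b+1\le2(m+1)$. Hence $b=1$.

Add to each $y_j$ a term $t^{\rho_1}\ell(z)$, with $\ell$ integral and linear, to make $c'=0$. After a linear change of $z$, we then have $\tilde y_1=\theta\tilde z_0$ and $\tilde y_2=\theta\tilde z_1$ for a degree-zero fraction $\theta$. Thus $A_1=Z\oplus\theta Z$, where $Z$ is the span of the $\xi_i$. Each $\ord_B\theta$ is non-negative, and the $W_B$ meet pairwise in zero. So $W_B=\langle\xi_i,\theta\xi_i\rangle$ for any $i\in B$.

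Let $b_{1l},b_{2l}$ be the coefficients of $x_l$ in $\bar y_1,\bar y_2$, and put $\ell_l=b_{2l}\tilde z_0-b_{1l}\tilde z_1$. The gradient of $\bar f$ at $\xi$ is proportional to $(\ell_l)$. When $\ell_l\ne0$, eliminating $x_l$ as in Case~1 gives $\lambda_l=\rho_1$ and $\widetilde V_l=Z\oplus k\theta\ell_l$. Hence $\dim(W_B\cap\widetilde V_l)=1+\ord_B\ell_l$. Sum~\eqref{eq:slope}, and apply Lemma~\ref{lem:gauss} with $q_l=\xi_l\ell_l$. We get
\[
\sum_B\partial_Bu(v)\le\nu(v)-4+(2-m(v)).
\]

\emph{Case 3: $\rho_2=0$.} The $\xi_i$ form a basis of $A_1$, and~\eqref{eq:slope} holds for every $l$. By Lemma~\ref{lem:valence}, it suffices to show that $\partial_Bu\le0$ for each $B$. This follows from~\eqref{eq:slope} if $\dim W_B=|B|$. It also follows if $\dim W_B=|B|+1$, on choosing $l\notin B$ with $W_B\not\subset\widetilde V_l$.

The remaining possibility is $|B|=1$ and $\dim W_B=3$. Then all blocks are singletons, so $P$ is a smooth quadric. A basis of $W_B$ is therefore algebraically independent. Its ratios generate a constant field over which the function field of the quadric is algebraic. This is impossible, because $\xi_0/\xi_1$ is transcendental over every constant field.
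\end{proof}

\section{Combinatorics of tropical lines on thin quintics}\label{sec:comb}

Let $X=V(f)$ be a thin quintic threefold. In this section we describe the tropical lines $\Gamma\subset\Trop X$, allowing lines in the boundary.

A \emph{tie} is a pair of exponents $a,b\in\tau(v)$, where either $v$ is a vertex or $(a-b)\cdot v$ is constant on the edge through $v$. It is \emph{binomial} if $\tau=\{a,b\}$ on an open segment around $v$. A tie gives the equation
\begin{equation}\label{eq:tie}
(a-b)\cdot v=c_b-c_a .
\end{equation}
Tropical lines of a fixed combinatorial type are parametrized by an open cone, and the left side is a linear function on this cone. The cone has dimension at most six, with equality only for trivalent lines with five legs.

If the pairs in a set of ties form a forest on the set of exponents, then the right sides of~\eqref{eq:tie} are independent linear functions of $c$. A dependence among the left sides then puts $c$ on a rational hyperplane. Only finitely many hyperplanes arise in this way, and we include them all in $\mathcal H$. Thus, for $c\notin\mathcal H$, \emph{the ties in any forest have linearly independent left sides}.

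\begin{proposition}\label{pr:six}
If $c\notin\mathcal H$, then every tropical line $\Gamma\subset\Trop X$ is trivalent with five legs and has a forest of six binomial ties.
\end{proposition}

After subtracting the coordinatewise minimum, a thin set $\tau$ becomes a family of $r$-element subsets of $\{0,\dots,4\}$. We will use the following property repeatedly.
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{For any set $S$ of indices, $\tau$ does not contain two elements on which $\deg_S\ge p+2$ together with two elements on which $\deg_S\le p$.}
\end{equation}
Indeed, passing to the complement we may assume $|S|\leq 2$, and then $|S|=2$. Two subsets containing $S$ require $r\ge3$, while two subsets avoiding $S$ require $r\le2$.

\begin{lemma}\label{lem:local}
Let $\tau$ be a thin set of $N$ exponents supported on $I$. Take a partition of $I$ with $|\tau_B|\ge2$ for every block, and put $m=5-\sum_B\min_\tau\deg_B$. Then $N\ge m+2$. If equality holds, the two-element sets $\tau_B$ form a connected graph on $\tau$, and $|\tau_B|\le3$ whenever $|B|=2$.
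\end{lemma}

\begin{proof}
Call $\deg_Ba-\min_\tau\deg_B$ the \emph{excess} of $a$ in $B$. It is at most $|B|$, and the excesses of each $a$ sum to $m$. So the total excess satisfies $Nm\le5(N-2)$. This gives $N\ge m+2$, with equality possible only for $N\le5$. Assume $N=m+2$.

The case $N=2$ is clear. If $N=3$, each $a$ has positive excess in some $B$, and then $\tau_B=\tau\smallsetminus\{a\}$. If $N\ge4$, different blocks cannot give the same pair $\tau_B$, by~\eqref{eq:star} applied to their union.

Let $N=4$, so that the total excess is $8$. A block with $|\tau_B|=2$ contributes at most $|B|+1$, by~\eqref{eq:star}. Any other block contributes at most $|B|$. So there are at least three pairs. They do not form a triangle, since the fourth exponent would then have excess at least three. Hence they connect $\tau$. A block with $|B|=2$ and $\tau_B=\tau$ would bound the total excess by $6$.

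Let $N=5$. Then every $\tau_B$ is a pair, and the other three exponents have excess $|B|$. By~\eqref{eq:star}, there are five singleton blocks. Each exponent lies in exactly two of the five distinct pairs, so the pairs form a $5$-cycle.
\end{proof}

Call a point \emph{outer} if it lies on a leg whose block is a singleton.

\begin{lemma}\label{lem:return}
Let $B$ be a block at $w\in\Gamma$. At most one exponent $a\in\tau(w)\smallsetminus\tau_B(w)$ lies in $\tau(w')$ for some $w'$ in the branch $B$. If this happens, then $w$ or $w'$ is outer.
\end{lemma}

\begin{proof}
Take any $b\in\tau_B(w)$. Along the path from $w$ to $w'$, the function $c_a-c_b+(a-b)\cdot v$ starts at zero with positive slope and ends at a non-positive value. So $\deg_{B'}(a-b)\le-1$ for a later block of travel $B'\subset B$. Hence $\deg_{B\smallsetminus B'}(a-b)\ge2$.

In particular $|B\smallsetminus B'|\ge2$, so $I\smallsetminus B$ or $B'$ is a singleton. This proves the last claim. Moreover, $a$ and $b$ differ in four coordinates. After passing to complements if necessary, they correspond to disjoint two-element subsets of $\{0,\dots,4\}$. This holds for at least two different $b$, and so it determines $a$.
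\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:six}]
Call the vertices of $\Gamma$ and the zeros of $\trop(f)$ \emph{nodes}. The set $\tau$ is constant on the segments between nodes. By~\eqref{eq:star}, a node with $\nu=2$ has $m=1$. If $\Gamma$ had no vertex, its six segments would give six disjoint ties, while its cone has dimension at most three. So $\Gamma$ has a vertex.

Since $|I|\le5$, we can choose a root vertex such that every other vertex is a \emph{cherry}: a trivalent vertex whose two blocks pointing away from the root are singletons. We build a forest of ties by visiting the nodes. The non-outer nodes come first and the outer nodes afterwards, each in order of distance from the root. At the root we take a spanning tree on $\tau$.

Let $w$ be another node, and let $B$ be the block pointing to the root. Call the exponents in $\tau(w)\smallsetminus\tau_B(w)$ \emph{new}. By Lemma~\ref{lem:return}, at most one of them occurred at an earlier node, and none did if $w$ is not outer. So the following additions keep the graph a forest.

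If $\nu(w)=2$, the new exponents form the set $\tau$ of the next segment. We add a spanning tree on them, which has at least one tie.

If $w$ is a cherry with legs $i,j$, we tie each new exponent to an element of $\tau_B(w)$. Here
\[
m(w)=\max\deg_{\{i,j\}}-\min\deg_{\{i\}}-\min\deg_{\{j\}}\le2 .
\]
If $m(w)=2$, then $\tau_{\{i\}}\cup\tau_{\{j\}}$ consists of new exponents, and there are at least three of them by~\eqref{eq:star}. So we add at least $m(w)$ ties, unless $m(w)=1$ and no exponent is new. We call such a cherry \emph{special}. For a special cherry, $\tau(w)=\tau_{\{i\}}\sqcup\tau_{\{j\}}$ has at least four elements and equals the set $\tau$ of the incoming segment.

If the node preceding a special cherry has $\nu=2$, then that node added at least three ties, which is more than their two zeros require. Otherwise the preceding node is the root. In that case, split the block $\{i,j\}$ of the root into singletons. By thinness, the sets $\tau_{\{i\}}$ and $\tau_{\{j\}}$ for the refined partition are those of the cherry, and the number $m$ of Lemma~\ref{lem:local} grows by one. Apply that lemma to the fully refined partition. The number of ties at the root exceeds by at least one the number of zeros at the root and at these cherries.

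By~\eqref{eq:m}, the forest has at least $1+5=6$ ties. Hence it has exactly six, $\Gamma$ is trivalent with five legs, and none of the estimates above has a surplus.

It remains to choose the ties to be binomial. At the root this is possible by Lemma~\ref{lem:local}. At a node with $\nu=2$ there are exactly two new exponents, so the tie is binomial. A cherry that adds a tie has $m=1$ and one new exponent $a$. Its incoming set $\tau_B$ has at most three elements, by the two preceding cases. This set is the disjoint union of the non-empty sets $\tau_{\{i\}}\smallsetminus\{a\}$ and $\tau_{\{j\}}\smallsetminus\{a\}$. So $\tau_{\{i\}}$ or $\tau_{\{j\}}$ is a pair containing $a$, and we use that tie.
\end{proof}

\section{Ruling out extra lines on thin quintics}\label{sec:quintic}

The following is the main result of this section.

\begin{theorem}\label{thm:persistentquintic}
If $\operatorname{char}k=0$, the quintic $f$ is thin, and $c\notin\mathcal H$, then every persistent line on $V(f)$ is classical.
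\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:quintic}]
A general quintic in characteristic zero is smooth, and its Fano scheme of lines consists of 2875 reduced points~\cite[Chapter 6]{EH}. Choose a non-zero rational polynomial in the $f_a$ that vanishes at all other quintics. Enlarge $\mathcal H$ so that its terms have distinct valuations for $c\notin\mathcal H$. Then $X$ has 2875 lines, all rigid. Apply Theorems~\ref{thm:persistentquintic} and~\ref{thm:criterion}. The tropical lines lie in the boundary because $F$ contains the equations of the classical ones.
\end{proof}

\subsection{Characters on a trivalent line}

Fix a persistent line $(\Gamma,s)$. By Proposition~\ref{pr:six}, after relabeling, $\Gamma$ has a middle vertex $p_0$ with leg $0$, a vertex $p_1$ with legs $1,2$, and a vertex $p_2$ with legs $3,4$. Let $e_j$ be the edge from $p_0$ to $p_j$. The triples
\[
T_0=\{0,1,3\},\qquad T_1=\{0,1,2\},\qquad T_2=\{0,3,4\}
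\]
have the property that $T_j$ meets each block at $p_j$ once. Let $M_j\subset\Z^{T_j}$ be the lattice of vectors with sum zero, and let $M=M_0\oplus M_1\oplus M_2$. It has rank six.

For an edge $e$, let $M_e\subset\Z^5$ be the lattice of vectors with sum zero on both blocks of $e$. Remove from $T_j$ the index in the block pointing from $p_j$ toward $e$. The difference of the two remaining unit vectors is an element $\chi_{e,j}\in M_j$. We fix signs so that it depends only on the branch at $p_j$, and so that the three branches give vectors with sum zero. By inspection, $\chi_{e,0},\chi_{e,1},\chi_{e,2}$ form a basis of $M_e$. We use this basis to embed $M_e$ in $M$.

For $v\in e$ we have $\chi_{e,j}\cdot v=\chi_{e,j}\cdot p_j$. So the left side of~\eqref{eq:tie} depends linearly on the image of $a-b$ in $M$. By Proposition~\ref{pr:six}, the \emph{binomial characters} $a-b$, coming from binomial ties, span $M_\Q$. As vectors in $\Z^5$, they have entries $0,\pm1$.

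For $j'\ne j$, the character $\chi_{e,j'}$ is the same for the three edges $e$ at $p_j$, and it is supported in one block at $p_j$. Let $M_j'$ be the span of these two characters, and put $M(p_j)=M_j\oplus M_j'$.

Suppose we are given saturated subgroups $N_e\subset M_e$, each containing the binomial characters of $e$. Call $p_j$ \emph{coherent} if there is a saturated subgroup $N(p_j)\subset M(p_j)$ with $N(p_j)\cap M_e=N_e$ for the three edges at $p_j$.

\begin{lemma}\label{lem:propagate}
\begin{enumerate}[(i)]
\item For $j=1,2$, some leg $e$ at $p_j$ has a binomial character $\chi_j^*\in\chi_{e,j}+M_j'$.
\item If $p_1$ and $p_2$ are coherent, then $M(p_0)_\Q$ is spanned by elements $r\chi_{e,0}+\theta\in N_e$, where $e$ is an edge at $p_0$, $\theta\in M_0'$ and $|r|\le2$.
\item If all three vertices are coherent, then $N(p_j)=M(p_j)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
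The quotient $M/(M(p_0)+M(p_2))$ is infinite cyclic. Only the characters of legs $1$ and $2$ can have non-zero image in it. Up to sign, this image is the coefficient of $\chi_{e,1}$, which is an entry of the character. This gives (i) for $j=1$, and the case $j=2$ is symmetric.

For (ii), subtract $0$ or $\pm\chi_j^*$ from each binomial character of a leg at $p_j$ so that the result lies in $M_{e_j}$. By coherence it lies in $N_{e_j}$. These differences, together with the binomial characters of the edges at $p_0$, span $M(p_0)_\Q$. On $e_j$, the coefficient $r$ is the entry of index $0$, up to sign. On leg $0$, it is the sum of the entries of indices $1$ and $2$, up to sign. In both cases $|r|\le2$.

For (iii), write a multiple of $\chi\in M(p_0)$ as $n_0+n_1+n_2$ with $n_j\in N(p_j)$. Then
\[
n_1\in M(p_1)\cap\bigl(M(p_0)+M(p_2)\bigr)=M_{e_1},
\]
so $n_1\in N_{e_1}\subset N(p_0)$. The same holds for $n_2$. Thus $N(p_0)=M(p_0)$. For $j=1,2$, the group $N(p_j)$ then contains $M_{e_j}$ and $\chi_j^*$, which generate $M(p_j)$.
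\end{proof}

We will apply this lemma twice, with subgroups $N_e$ defined by the following notion. Let $\phi$ be a form divided by a monomial of the same degree, with $s_v(\phi)\ge0$ on an edge $e$. Say that $\phi$ is \emph{fixed on $e$} if $s_v(\phi-\kappa)>0$ on $e$ for some integral $\kappa\in K$. The function $s_v(\phi-\kappa)$ is concave and non-negative on $e$. So it is positive everywhere on $e$ as soon as it is positive somewhere. Consequently, for any $v$ in the closure of $e$ and any direction $B$ along $e$,
\begin{equation}\label{eq:fixed}
\phi\text{ is fixed on }e\iff\res_B(\text{the reduction of }\phi\text{ at }v)\in k .
\end{equation}
At a vertex we write $\ord_e$ and $\res_e$ for the direction of the edge $e$.

\subsection{The leading terms}

\begin{lemma}\label{lem:leading}
At each vertex $p_j$, the three elements $\xi_i$, $i\in T_j$, are linearly dependent over $k$.
\end{lemma}

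\begin{proof}
Let $N_e$ be the group of $\chi\in M_e$ such that $t^{-\chi\cdot v}x^\chi$ is fixed on $e$. It is saturated because $k$ is algebraically closed. It contains the binomial characters because $\bar f(\xi)=0$.

At $v=p_j$, let $k'\subset k_v$ be the field generated over $k$ by the $\xi^\theta$, $\theta\in M_j'$. Put $z_e=\res_e\xi^{\chi_{e,j}}$. Suppose that $z_e\in k'$ for one edge $e$ at $p_j$, and write $\xi^{\chi_{e,j}}=\xi_i/\xi_{i'}$. Then $\xi_i-z_e\xi_{i'}$ has positive order along $e$. Lemma~\ref{lem:constant} gives a relation
\[
\sum_{i\in T_j}\kappa_i\xi_i=0,\qquad\kappa_i\in k_v^* .
\]
It follows that $z_e=-\kappa^{-\chi_{e,j}}$ for all three edges at $p_j$. By~\eqref{eq:fixed}, the vertex $p_j$ is then coherent, with $N(p_j)$ the kernel of
\[
M_j\oplus M_j'\to k_v^*/k^*,\qquad\chi+\theta\mapsto\kappa^{-\chi}\xi^\theta .
\]
If this happens at all three vertices, Lemma~\ref{lem:propagate}(iii) shows that the ratios of the $\kappa_i$ lie in $k$, as required. It happens at $p_1$ and $p_2$ by Lemma~\ref{lem:propagate}(i).

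Consider $p_0$, and use the spanning set of Lemma~\ref{lem:propagate}(ii). Call an edge \emph{active} if one of its spanning elements has $r\ne0$. Active edges exist, and they satisfy $[k'(z_e):k']\le2$. So it suffices to prove that $k'=k$.

Let $\theta\in M_0'$. Write a positive multiple of $\theta$ as $\sum_e(r_e\chi_{e,0}+\theta_e)$, where each summand is an integral combination of the spanning elements of $e$. The three $r_e$ have a common value $r$, and
\begin{equation}\label{eq:three}
z_e^r\,\xi^{\theta_e}\in k^*\qquad\text{for each edge }e\text{ at }p_0 .
\end{equation}
If $r=0$, then $\xi^\theta\in k$.

Otherwise all three edges are active. The $z_e$ define closed points of degree at most two on the three coordinate lines of $\PP^2_{k'}$. Being singular at these points imposes at most $18$ conditions on the $21$-dimensional space of ternary quintics. Such a quintic in $\xi_0,\xi_1,\xi_3$ has orders summing to at least $6$, so it vanishes by~\eqref{eq:product}. Hence $\xi_0,\xi_1,\xi_3$ satisfy an irreducible relation $Q$ over $k'$, of some degree $\delta$.

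By Corollary~\ref{cor:curve}(iii), the $\delta$ roots of $Q$ on the coordinate line of $e$ are conjugates of $z_e$. So each of them satisfies~\eqref{eq:three}. Up to sign, their product is a ratio of two of the pure-power coefficients of $Q$. Since $\sum_e\chi_{e,0}=0$, the product of all $3\delta$ roots is $\pm1$. Multiplying~\eqref{eq:three} over all roots gives $\xi^{\delta\sum\theta_e}\in k^*$. Again $\xi^\theta\in k$.
\end{proof}

\subsection{The error terms}

\begin{proof}[Proof of Theorem~\ref{thm:persistentquintic}]
For each $j$, choose a linear form $\ell_j$ supported on $T_j$, with coefficient $1$ on $x_0$, that maximizes $s_{p_j}(\ell_j)$. By Lemma~\ref{lem:leading}, its three terms have a common value $\gamma_j$ at $p_j$, and
\[
u_j=s_{p_j}(\ell_j)-\gamma_j>0 .
\]
The three forms cut out a line $L\subset\PP^4$. Put $u=\min_ju_j$. If $u=\infty$, then $V(\fp)\subset L$ and the persistent line is classical. Assume that $u<\infty$.

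Let $e$ be an edge. Along the path from $p_j$ through $e$, the two terms of $\ell_j$ on the support of $\chi_{e,j}$ keep the value $\gamma_j$. The value of the third term becomes larger, and $s_v(\ell_j)$ does not decrease. Define
\[
\eta(\chi_{e,j})=t^{-u}\ell_j\big/(\text{the term of }\ell_j\text{ at which }\chi_{e,j}\text{ has entry }+1),
\]
and extend $\eta$ additively to $M_e$. Then $s_v(\eta(\chi))\ge0$ on $e$. Now let $N_e$ be the group of $\chi\in M_e$ for which $\eta(\chi)$ is fixed on $e$. It is saturated because $\operatorname{char}k=0$.

We first show that $N_e$ contains the binomial characters. Let $\tau=\{a,b\}$ near $v\in e$. Work in the function field of $V(\fp)$ with the valuation $s_v$, and let $x$ be its generic point. We look for a point $x'\in L$ with coordinates $x_i'=x_i(1-t^u\epsilon_i)$. The conditions $\ell_j(x')=0$ form a linear system in $\epsilon$ with integral coefficients and right sides $\eta(\chi_{e,j})$. Its reduced matrix has rows $\chi_{e,j}$, so it has rank three. Hence there is an integral solution, and $\chi\cdot\epsilon$ and $\eta(\chi)$ have the same reduction for every $\chi\in M_e$.

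Since $f(x)=0$, a first-order expansion shows that
\[
t^{-u}f(x')\big/\bigl(f_a\,x'^{\,a}\bigr)\quad\text{and}\quad-(a-b)\cdot\epsilon
\]
have the same reduction. The first expression lies in $K(x_i'/x_{i'}')$, for $i,i'$ in different blocks at $v$. This field has residue field $k(\xi_i/\xi_{i'})$, on which $\res_B$ takes values in $k$. By~\eqref{eq:fixed}, $a-b\in N_e$.

Next consider a vertex $v=p_j$. For $j'\ne j$, the reduction of $\eta(\chi_{e,j'})$ is a quotient of two elements of $A_1$. It has non-negative order in every direction, and its denominator is a coordinate. By Lemma~\ref{lem:constant} it lies in $k_v$. So reduction gives a homomorphism $\bar\eta\colon M_j'\to k_v$.

Let $y\in A_1$ be the class of $t^{-u-\gamma_j}\ell_j$. Let $\mu_i$, $i\in T_j$, be the classes of the terms of $t^{-\gamma_j}\ell_j$, so that $\sum\mu_i=0$. Suppose that $N_e\not\subset M_j'$ for one edge $e$ at $p_j$. Then $\res_e(y/\mu_i)\in k_v$, where $i$ is the index at which $\chi_{e,j}$ has entry $+1$. Lemma~\ref{lem:constant} gives
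\[
y=\sum_{i\in T_j}\kappa_i\mu_i,\qquad\kappa_i\in k_v .
\]
For each of the three edges at $p_j$, the reduction of $\eta(\chi_{e,j})$ then has residue $\chi_{e,j}\cdot\kappa$. So $p_j$ is coherent, with $N(p_j)$ the kernel of
\[
M_j\oplus M_j'\to k_v/k,\qquad\chi+\theta\mapsto\chi\cdot\kappa+\bar\eta(\theta).
\]

By Lemma~\ref{lem:propagate}(i), this applies to $p_1$ and $p_2$. By part (ii), it then applies to $p_0$. By part (iii), the differences of the $\kappa_i$ lie in $k$ at every vertex. Thus $y$ is a $k$-linear combination of the two $\mu_i$ with $i\ne0$. Choose $j$ with $u_j=u$, and subtract from $\ell_j$ the corresponding lift of this combination. The coefficient of $x_0$ is unchanged and $s_{p_j}(\ell_j)$ increases. This contradicts the choice of $\ell_j$.
\end{proof}

\section{Extra lines on hypersurfaces with good reduction}\label{sec:negative}

We finish by constructing tropical lines that no re-embedding removes. Here the valuation may be trivial. Tropicalization is unchanged by field extension, so we may assume that $K$ is complete with value group $\R$. Let $K^\circ$ be its valuation ring.

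\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $X=V(f)$ have smooth reduction $\bar X$. The hypothesis on the Picard group makes the homogeneous coordinate ring $\bar R$ of $\bar X$ factorial. Discard the members of $F$ that vanish on $X$, and add the $x_i$ to $F$. After changing each $g\in F$ modulo $f$ and rescaling it, we may assume that $g$ is integral with non-zero image in $\bar R$. This only translates $\Trop_FX$. Factor the images as
\[
\bar g=(\text{scalar})\cdot\prod_j\pi_j^{\,n(g,j)},
\]
where the $\pi_j$ are pairwise non-associate homogeneous primes.

For each $j$, choose a smooth point of the divisor $\pi_j=0$ that lies on none of the other divisors. Choose a formal curve in $\bar X$ through this point, transverse to the divisor. By smoothness it lifts to a vector $\gamma_j(z)\in K^\circ[[z]]^{n+1}$ with $f(\gamma_j)=0$. By Weierstrass preparation, $g(\gamma_j(z))$ is a unit of $K^\circ[[z]]$ times a monic polynomial $Q_{g,j}(z)$ of degree $n(g,j)$, all of whose roots have positive valuation.

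Choose elements $b_{jr}\in K^\circ$, for $1\le r\le\deg\pi_j$, with pairwise distinct residues. Put
\[
g^\sharp(z)=\prod_j\prod_{r=1}^{\deg\pi_j}Q_{g,j}(z-b_{jr}).
\]
This polynomial has degree $\sum_jn(g,j)\deg\pi_j=\deg g$. The $x_i^\sharp$ are linear with distinct roots. So the $g^\sharp$ parametrize a curve in the weighted projective space that projects isomorphically to a line in $\PP^n$. Its tropicalization $\Gamma'$ is a tropical line with all coordinates finite.

If $\val(z-b_{jr})>0$, then $\val g^\sharp(z)=\val g(\gamma_j(z-b_{jr}))$ for all $g\in F$. So the image of $z$ lies in $\Trop_FX$. Every other $z$ maps to the origin, which is the tropicalization of any point of $X$ with general reduction. Hence $\Gamma'\subset\Trop_FX$.

Finally, suppose that $X$ has finitely many lines. Choose a form that vanishes on all of them but not on $X$. If $F$ contains this form, then $\Gamma'$ is not the tropicalization of a line of $X$, so $F$ is not exact.
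\end{proof}

\end{document}
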